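\documentclass[a4paper]{amsart}

\usepackage[all]{xy}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\cC{\mathcal C}
\def\cU{\mathcal U}
\def\cB{\mathcal B}
\def\cV{\mathcal V}
\def\cP{\mathcal P}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\T{\mathbb T}
\def\Top{{\bf Top}}
\def\id{{\rm id}}
\def\ev{{\rm ev}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\scat}{{\it s}-cat}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Truncated resolutions and Ganea fibrations]{Truncated simplicial resolutions, Ganea fibrations and spherical category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Kahl, Scheerer, Tanr\'e and Vandembroucq: for every path-connected space $X$ and every $n$, the Ganea fibration $G_n(X)\to X$ factors through the truncated realization $\|\Lambda_\bullet X\|_{n-1}$ of the loop-suspension resolution. For $X$ simply connected, we show that $\|\Lambda_\bullet X\|_{n-1}$ splits over $X$ as the wedge of $G_n(X)$ and explicit suspensions of smash powers of $\Omega X$. We also answer, in the negative, their question on Stover's resolution by wedges of spheres. For each $n\geq 3$, we construct a finite complex of spherical category $n$ which is not a retract of the truncation of order $2n-4$ of this resolution.
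\end{abstract}
\maketitle

All spaces are well pointed, compactly generated and of CW homotopy type; they form the category $\Top$. Maps and homotopies preserve base points. The suspension $\Sigma$ and the cone $\cC$ are reduced.

\medskip
Let $X\in\Top$ be path-connected. The Ganea fibrations $p_n\colon G_n(X)\to X$ are obtained from the path fibration $p_0$ by repeating one step: if $F_n(X)$ is the fiber of $p_n$, then $p_{n+1}$ is the fibration associated to $G_n(X)\cup\cC F_n(X)\to X$. The space $F_n(X)$ has the homotopy type of the join of $n+1$ copies of $\Omega X$, and the Lusternik--Schnirelmann category satisfies $\cat X\leq n$ exactly when $p_n$ has a section, see \cite{Ganea,CLOT}.

A cotriple $T$ on $\Top$ provides another tower over $X$. It is formed by the truncated realizations $\|\Lambda^T_\bullet X\|_n$ of the resolution $\Lambda^T_jX=T^{j+1}X$, taken without degeneracies. Let $\ell_T(X)$ be the least $n$ such that $\|\Lambda^T_\bullet X\|_{n-1}\to X$ has a homotopy section. For $T=\Sigma\Omega$, we write $\Lambda_\bullet X$.

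In \cite{KSTV}, Kahl, Scheerer, Tanr\'e and Vandembroucq construct maps
$$\|\Lambda_\bullet X\|_{n-1}\to G_n(X)\to\|\Lambda_\bullet X\|_n$$
over $X$, the second one for $X$ simply connected. This gives $\cat X\leq\ell_{\Sigma\Omega}(X)\leq\cat X+1$. They improve the target of the second map to $\|\Lambda_\bullet X\|_{n-1}$ when $n=2$, and conjecture that this can be done for all $n$. We know of no later progress on this conjecture. Our first result proves it, with no hypothesis on $\pi_1(X)$. The terms used are recalled in Section~\ref{sec:facial}.

\begin{theorem}\label{thm:conj}
Let $X\in\Top$ be path-connected and $n\geq1$. If $X_\bullet\to X$ is a facial resolution such that $\Omega X_\bullet\to\Omega X$ is contractible, then $p_n$ factors up to homotopy through $\|X_\bullet\|_{n-1}\to X$. In particular, there are homotopy commutative triangles
$$\xymatrix{
\|\Lambda_\bullet X\|_{n-1}\ar@<.6ex>[rr]\ar[dr]&&G_n(X)\ar@<.6ex>[ll]\ar[dl]^{p_n}\\
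&X&}$$
and $\ell_{\Sigma\Omega}(X)=\cat X$.
\end{theorem}

For simply connected spaces, we determine the difference between the two towers completely. Define integers $c(n,k)$, for $n\geq0$ and $k\geq1$, by
$$c(0,k)=0,\qquad c(n,k)+c(n+1,k)=n^{k-1}-\delta_{k,n+1},$$
where $0^0=1$ and $\delta$ is the Kronecker symbol.

\begin{theorem}\label{thm:split}
Let $X\in\Top$ be simply connected and $n\geq1$. There is a homotopy equivalence
$$G_n(X)\vee\bigvee_{k\geq1}\ \bigvee_{c(n,k)}\Sigma^n(\Omega X)^{\wedge k}\ \xrightarrow{\ \simeq\ }\ \|\Lambda_\bullet X\|_{n-1}$$
whose composite with the canonical map to $X$ is homotopic to $p_n$ on $G_n(X)$ and is null-homotopic on the other summands.
\end{theorem}

For instance, $\|\Lambda_\bullet X\|_1\simeq G_2(X)\vee\bigvee_{k\neq2}\Sigma^2(\Omega X)^{\wedge k}$.

\medskip
Section 7 of \cite{KSTV} attaches to any cotriple $T$ a fiber-cofiber tower $G^T_n(X)$ and asks how it compares with the spaces $\|\Lambda^T_\bullet X\|_n$. It asks in particular whether Stover's resolution by wedges of spheres \cite{Stover} computes the spherical category $\scat$ of Scheerer and Tanr\'e \cite{ST}. We take $\scat X\leq n$ to mean that $X$ is a homotopy retract of a space built from a point by $n$ attachments of cones on wedges of spheres. The answer is negative, and the gap is unbounded.

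\begin{theorem}\label{thm:stover}
Let $T$ be Stover's cotriple.
\begin{enumerate}[\rm(a)]
\item For $X$ path-connected, $\scat X\leq\ell_T(X)$, with equality if $\scat X\leq2$.
\item For each $n\geq3$, there is a simply connected finite complex $Y$ such that
$$\scat Y=n\quad\text{and}\quad\ell_T(Y)\geq2n-2.$$
There is no map $G_n^T(Y)\to\|\Lambda^T_\bullet Y\|_{2n-4}$ over $Y$ up to homotopy.
\end{enumerate}
\end{theorem}

Thus the analogue of the conjecture for general cotriples fails for each $n\geq3$, and a map $G_n^T(X)\to\|\Lambda_\bullet^TX\|_n$ need not exist for $n\geq4$. The complex $Y$ is itself built from $n$ layers of spheres, so (b) also holds for the strong form of spherical category.

Several ideas used here are not ours. Applying contractions termwise to a diagram of powers of $\Omega X$ is the method of \cite{KSTV}, related to work of Libman \cite{Libman}. What we add in Theorem~\ref{thm:conj} is that the last layer of the diagram is contractible and costs nothing. The cubes behind Theorem~\ref{thm:split} are those of Boardman and Vogt \cite{BV}, and its algebraic counterpart is the comparison of cotriple and bar resolutions \cite{BB}. Bounding the number of layers of spheres by iterated Steenrod operations is due to Christensen \cite{Chr} in stable homotopy theory, where every resolution by spheres does compute that number up to retracts. The obstruction in Theorem~\ref{thm:stover} is unstable and comes from the Alexander--Whitney diagonal.

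\smallskip
The three theorems are proved in turn, according to the following plan.

\tableofcontents

\section{Facial spaces and contractions}\label{sec:facial}

\subsection{Truncated realizations}
We follow the terminology of \cite{KSTV}. A \emph{facial space} $X_\bullet$ consists of spaces $X_j$, $j\geq0$, and maps $d_i\colon X_j\to X_{j-1}$, $0\leq i\leq j$, with $d_id_l=d_{l-1}d_i$ for $i<l$. It is a \emph{facial resolution} of $X=X_{-1}$ when it is given a map $d_0\colon X_0\to X$ with $d_0d_0=d_0d_1$. No acyclicity is implied. The faces of $\Lambda^T_jX$ are $d_i=T^i(\eta_{T^{j-i}X})$, where $\eta$ is the counit of $T$.

The space $\|X_\bullet\|_n$ is the quotient of $\bigvee_{j\leq n}(X_j\times\Delta^j)/(*\times\Delta^j)$ by the relations $[x,\delta^it]=[d_ix,t]$, where the $\delta^i$ are the face inclusions. We set
$$R_0=*,\qquad R_n=\|X_\bullet\|_{n-1}.$$
The canonical map $\lambda_n\colon R_n\to X$ sends $[x,t]$ to $d_0^{j+1}x$, for $x\in X_j$. A point $[x,t]$ lies in $R_n$ as soon as $t$ has at most $n$ nonzero coordinates. The inclusions $R_j\subset R_{j+1}$ are cofibrations, with quotient $\Sigma^jX_j$. Levelwise homotopy equivalences induce homotopy equivalences of the $R_n$.

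The next statement is a form of \cite[Lemma 4]{KSTV}.

\begin{lemma}\label{lem:cone}
If $X_j=\Sigma A_j$, then $R_{j+1}$ is the mapping cone of a map $\Sigma^jA_j\to R_j$. If $X_j\simeq\Sigma A_j$, this holds up to homotopy equivalence relative to $R_j$.
\end{lemma}

\begin{proof}
Give the disk $D=[0,1]\times\Delta^j$ a base point in $\{1\}\times\Delta^j$. The map $A_j\wedge D\to R_{j+1}$, $(a,u,t)\mapsto[[a,u],t]$, exhibits $R_{j+1}$ as $R_j\cup_{A_j\wedge\partial D}(A_j\wedge D)$. The second assertion follows from the gluing lemma.
\end{proof}

\subsection{Contractible resolutions}
A \emph{contraction} of $Z_\bullet\to Z$ is a family of maps $s\colon Z_{j-1}\to Z_j$, $j\geq0$, with $d_0s=\id$ and $d_is=sd_{i-1}$ for $i\geq1$.

\begin{definition}
A facial resolution is \emph{contractible} if it is joined to a resolution with a contraction by a chain of morphisms which are homotopy equivalences in each degree $j\geq-1$.
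\end{definition}

Finite products of contractible resolutions are contractible. It does not matter whether ordinary or Moore loops are used in Theorem~\ref{thm:conj}.

For a map $L\to Z$, we denote by $\widehat L\to Z$ the associated mapping path fibration.

\begin{proposition}\label{prop:extend}
Let $Z_\bullet\to Z$ be contractible. Set $L^{-1}=*$ and $L^r=\|Z_\bullet\|_r$. Let $A\to B$ be a cofibration and $f\colon B\to Z$ a map. If $A\to\widehat L^{r}$ lifts $f|_A$, then the composite $A\to\widehat L^{r+1}$ extends to a lifting of $f$.
\end{proposition}

\begin{proof}
Suppose first that there is a contraction $s$. As in \cite[Proposition 3]{KSTV}, the formula
$$([z,t_0,\dots,t_j],u)\longmapsto[sz,u,(1-u)t_0,\dots,(1-u)t_j]$$
defines a homotopy, stationary over $Z$, from the inclusion $L^r\subset L^{r+1}$ to the composite $L^r\to Z\xrightarrow{s}Z_0\subset L^{r+1}$. Hence $\widehat L^r\to\widehat L^{r+1}$ is fiberwise homotopic to $\widehat L^r\to Z\xrightarrow{\sigma}\widehat L^{r+1}$ for some section $\sigma$.

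This last property is invariant under fiber homotopy equivalences and under base change along homotopy equivalences. It therefore holds for any contractible resolution. The given map $A\to\widehat L^{r+1}$ is then fiberwise homotopic to $\sigma f|_A$, which extends to $\sigma f$. We conclude by the covering homotopy extension property.
\end{proof}

\section{Proof of Theorem~\ref{thm:conj}: the map $G_n(X)\to\|X_\bullet\|_{n-1}$}

For a nonempty subset $S\subset\{0,\dots,n\}$, let $P_S(X)$ be the space of families $(\gamma_i)_{i\in S}$ of paths which start at the base point and have a common end point. Forgetting paths gives maps $P_{S'}(X)\to P_S(X)$ for $S'\supset S$, and the end point gives compatible maps to $X$. The homotopy colimit of this diagram is the fiberwise join of $n+1$ copies of the path fibration. It is therefore equivalent to $G_n(X)$ over $X$, see \cite{CLOT}. The indexing poset has a contractible nerve, so we may use the pointed homotopy colimit.

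\begin{proof}[Proof of Theorem~\ref{thm:conj}]
By descending induction on $|S|$, define $Q_S$ as the mapping cylinder of
$$\partial Q_S:=\colim_{S'\supsetneq S}Q_{S'}\longrightarrow P_S(X).$$
Then $\partial Q_S\to Q_S$ is a cofibration, $Q_S\to P_S(X)$ is a homotopy equivalence, and $\colim_SQ_S\simeq G_n(X)$ over $X$.

Fix $i_0\in S$. The map $(\gamma_i)\mapsto(\gamma_{i_0}\gamma_i^{-1})_{i\neq i_0}$ is a homotopy equivalence $P_S(X)\to(\Omega X)^{|S|-1}$, natural in $X$. So $P_S(X_\bullet)\to P_S(X)$ is contractible. Put $L^r_S=\|P_S(X_\bullet)\|_r$, and let $\widehat L^r_S\to P_S(X)$ be the associated fibration. These spaces are functorial in $S$.

For $r=0,\dots,n-1$, we construct liftings $Q_S\to\widehat L^r_S$ of $Q_S\to P_S(X)$, for all $S$ with $|S|\geq n+1-r$, compatible with the maps of the diagram. For $r=0$ there is one such $S$, and we apply Proposition~\ref{prop:extend} to $*\to Q_S$. Suppose this is done for $r-1$. If $|S|>n+1-r$, we compose the existing lifting with $\widehat L_S^{r-1}\to\widehat L_S^r$. If $|S|=n+1-r$, the existing liftings define a lifting $\partial Q_S\to\widehat L^{r-1}_S$, and Proposition~\ref{prop:extend} extends it to $Q_S\to\widehat L^r_S$.

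At the stage $r=n-1$, every $S$ with $|S|\geq2$ has been treated. If $|S|=1$, the spaces $P_S(X)$ and $P_S(X_j)$ are contractible, and so is the pointed realization $L_S^{n-1}$. The fibration $\widehat L^{n-1}_S\to P_S(X)$ is then a homotopy equivalence. The lifting given on $\partial Q_S$ therefore extends to $Q_S$ \emph{without increasing $r$}.

The end point maps $P_S(X_j)\to X_j$ induce compatible maps $\widehat L^{n-1}_S\to\widehat R_n$ covering $P_S(X)\to X$. We obtain a map $\colim_SQ_S\to\widehat R_n$ over $X$, which proves the first assertion.

For $\Lambda_\bullet X$, the units $\Omega\Lambda_{j-1}X\to\Omega\Sigma\Omega\Lambda_{j-1}X$ form a contraction of $\Omega\Lambda_\bullet X\to\Omega X$. Indeed, $d_0s=\id$ is a triangle identity of the adjunction, and $d_is=sd_{i-1}$ expresses the naturality of the unit.

The map in the other direction is that of \cite[Theorem 3]{KSTV}: by Lemma~\ref{lem:cone}, $\cat R_n\leq n$, so $\lambda_n$ lifts to $G_n(X)$. Consequently, $\lambda_n$ has a homotopy section if and only if $p_n$ has one.
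\end{proof}

\section{The homotopy fibers of the maps $\|\Lambda_\bullet X\|_n\to X$}\label{sec:fibers}

In this section and the next one, $X$ is simply connected and $X_\bullet=\Lambda_\bullet X$. Homology has coefficients in an arbitrary field $\F$, and degree shifts are omitted. We set $H=H_*(\Omega X)$ and $\bar H=\widetilde H_*(\Omega X)$.

For a space $E$ over $X$, let $\Fib(E)$ be the homotopy fiber. We form it with Moore paths ending at the base point, so that loops act on the right. Suppose that $E'=E\cup\cC A$ is a mapping cone over $X$. The map $\cC A\to X$ determines a lifting $\tilde a\colon A\to\Fib(E)$ of the attaching map. Trivializing the path fibration over the cone, we get by excision
\begin{equation}\label{eq:cone}
H_*(\Fib(E'),\Fib(E))\cong\widetilde H_*(A)\otimes H,\qquad\partial(x\otimes h)=\tilde a_*(x)\,h,
\end{equation}
where $\partial$ is the connecting homomorphism.

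\subsection{Labelled words}
We have $\Lambda_jX=\Sigma A_j$, with $A_0=\Omega X$ and $A_{j+1}=\Omega\Sigma A_j$. These spaces are connected. Put $C_j=\widetilde H_*(A_j)$. By the Bott--Samelson theorem \cite{BS}, $H_*(A_{j+1})$ is the tensor algebra $\T(C_j)$. Hence $C_{j+1}$ is its augmentation ideal $\bar\T(C_j)$, and
$$C_j=\bar\T^j(\bar H)=\bigoplus_{k\geq1}D^k_j\otimes\bar H^{\otimes k},$$
where $D_j^k$ is the free abelian group on $\{1,\dots,j\}^{k-1}$.

We read $(w_1,\dots,w_{k-1})\otimes x_1\otimes\dots\otimes x_k$ as a \emph{word of length $k$} in which the gap between $x_i$ and $x_{i+1}$ has the label $w_i$. The label tells which of the $j$ tensor products separates the two letters, $1$ being the outermost and $j$ the innermost.

Set $\Phi_j=\Fib(R_j)$ and $K_j=C_j\otimes H$. By Lemma~\ref{lem:cone} and \eqref{eq:cone}, we have $H_*(\Phi_{j+1},\Phi_j)\cong K_j$.

\begin{proposition}\label{prop:d}
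For $j\geq1$, the connecting homomorphism $K_j\to K_{j-1}$ is, up to sign, $d=\sum_{i=0}^j(-1)^id_i$, where the $d_i$ act on $c\otimes h$, for a word $c$, as follows.
\begin{itemize}
\item For $0<i<j$, $d_i$ lowers by one the labels larger than $i$.
\item The map $d_j$ multiplies, in $\bar H$, the letters across each gap with label $j$.
\item We have $d_0(c\otimes h)=c'\otimes yh$. Here $c'$ is the part of $c$ before the first label $1$, with all labels lowered by one, and $y$ is the product of the remaining letters. If no label equals $1$, then $c'$ contains all the letters and $y=1$.
\end{itemize}
The connecting homomorphism $H_*(R_{j+1},R_j)=C_j\to C_{j-1}$ is obtained from $d$ by applying the augmentation $H\to\F$.
\end{proposition}

\begin{proof}
The map $\Lambda_jX\times\Delta^j\to X$ does not depend on the second coordinate. Pulling back the path fibration, we see that $\Phi_{j+1}/\Omega X$ is the realization up to $j$ of the facial space $\Fib(\Lambda_\bullet X)/\Omega X$. So the connecting homomorphism is the alternating sum of the faces on $H_*(\Fib(\Lambda_jX),\Omega X)$.

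By \eqref{eq:cone}, this last group is $C_j\otimes H$. The two resulting identifications of $H_*(\Phi_{j+1},\Phi_j)$ with $K_j$ agree up to sign. Indeed, they come from two trivializations over $A_j\times D$, in the notation of Lemma~\ref{lem:cone}, which agree over the base point of the disk $D$.

For $i\geq1$, the face $d_i$ is the suspension of $(\Omega\Sigma)^{i-1}\Omega(\ev)\colon A_j\to A_{j-1}$, where $\ev$ is the evaluation map of $(\Sigma\Omega)^{j-i}X$. Since $\Omega(\ev)$ induces the multiplication of the loop homology, the first two formulas follow.

To compute $d_0$, consider a map $f\colon Z\to X$ and the space $PZ$ of Moore paths ending at the base point. The map
$$(PZ,\Omega Z)\times\Omega X\to(\Fib(Z),\Omega X),\qquad(\alpha,g)\mapsto(\alpha(0),(f\alpha)\cdot g),$$
takes the same value on $(\alpha\omega,g)$ and $(\alpha,(f\omega)\cdot g)$, for $\omega\in\Omega Z$. It induces a homomorphism
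$$\widetilde H_*(\Omega Z)\otimes_{H_*(\Omega Z)}H\longrightarrow H_*(\Fib(Z),\Omega X),$$
natural for maps over $X$. For $Z=\Sigma A_j$, its source is $\bar\T(C_j)\otimes_{\T(C_j)}H=C_j\otimes H$, and it is the isomorphism \eqref{eq:cone}.

Now $\Omega d_0$ sends the generator $c\in C_j$ to the element $c\in\bar\T(C_{j-1})$. The latter is the product of $c'$ and an element whose image in $H$ is $y$. This gives the third formula. The last assertion follows by projecting $\Phi_j$ to $R_j$.
\end{proof}

\subsection{A decomposition of the attaching spaces}
We filter $K_j$ by the length of the word $c$. The map $d$ preserves this filtration. On the associated graded object, it is induced by a differential $\bar d$ on $D^k_\bullet$, in which $d_0$ kills the words containing the label $1$ and $d_j$ kills those containing the label $j$.

The set $\{1,\dots,j\}$, with these faces, is the set of $j$-simplices of $S^1=\Delta^1/\partial\Delta^1$ other than the base point. Thus $(D^k_\bullet,\bar d)$ is the reduced, unnormalized chain complex of $(S^1)^{\wedge(k-1)}$. Its homology is $\Z$, concentrated in degree $j=k-1$. It is generated by the shuffle product
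$$\kappa_j=\sum_{\tau\in\mathfrak S_j}\operatorname{sgn}(\tau)\,(\tau(1),\dots,\tau(j))\in D_j^{j+1}.$$
We may therefore write
$$D^k_j=U_j^k\oplus B_j^k\oplus V_j^k.$$
Here $V^k_j$ is the group of boundaries, $U_j^k$ is a complement of the cycles, and $B^k_j$ is $\Z\kappa_j$ for $k=j+1$ and zero otherwise. We have $U^k_0=0$, and $\bar d\colon U_{j+1}^k\to V^k_j$ is an isomorphism. Counting ranks shows that $U^k_j$ has rank $c(j,k)$. Let $C_j=U_j\oplus B_j\oplus V_j$ be the induced decomposition.

\begin{lemma}\label{lem:wedge}
There is a homotopy equivalence $\cU_j\vee\cB_j\vee\cV_j\to\Sigma^jA_j$ which induces this decomposition for every field $\F$. The three spaces are wedges of spaces $\Sigma^j(\Omega X)^{\wedge k}$, indexed by bases of $U_j^k$, $B_j^k$ and $V_j^k$ respectively.
\end{lemma}

\begin{proof}
For $j=0$, take $\cB_0=\Omega X$ and $\cU_0=\cV_0=*$. Let $j\geq1$.

For a sequence of labels $w$, the units $A_i\to A_{i+1}$ and the loop multiplications define a map $(\Omega X)^k\to A_j$ which sends $x\in\bar H^{\otimes k}$ to $w\otimes x$. The usual splitting of a suspended product gives a map $\Sigma^j(\Omega X)^{\wedge k}\to\Sigma^j(\Omega X)^k$ inducing the inclusion $\bar H^{\otimes k}\subset H^{\otimes k}$. By adding such composites, we realize $x\mapsto\xi\otimes x$ for any $\xi\in D^k_j$.

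Let $\xi$ run through the chosen bases. We get a map of simply connected spaces which is a homology isomorphism over every field, hence a homotopy equivalence.
\end{proof}

\section{Proof of Theorem~\ref{thm:split}}

We restrict the attaching map $\Sigma^nA_n\to R_n$ to the summands of Lemma~\ref{lem:wedge} and define, for $n\geq0$,
$$\Gamma'_n=R_n\cup\cC\cU_n,\qquad\Gamma_{n+1}=\Gamma'_n\cup\cC\cB_n.$$
There are maps $R_n\to\Gamma'_n\to\Gamma_{n+1}\to R_{n+1}$ over $X$. We treat them as inclusions when forming relative homology. The spaces $R_n$, $\Gamma_n$ and $\Gamma_n'$ are simply connected. Put $\Psi_n=\Fib(\Gamma'_n)$. The proof rests on two lemmas.

\begin{lemma}\label{lem:first}
For $n\geq1$, the maps $\Gamma_n\vee\cU_n\to R_n$ and $\Gamma_n\to\Gamma'_n$ are homotopy equivalences.
\end{lemma}

\begin{proof}
We have $H_*(R_n,\Gamma_n)=C_{n-1}/(U_{n-1}\oplus B_{n-1})\cong V_{n-1}$. By Proposition~\ref{prop:d}, the homomorphism $U_n=\widetilde H_*(\cU_n)\to H_*(R_n,\Gamma_n)$ preserves the length filtration and induces $\pm\bar d$ on the associated graded objects. It is thus an isomorphism.

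Hence $\Gamma_n\vee\cU_n\to R_n$ is a homology isomorphism over every field, and so a homotopy equivalence. The second assertion follows by attaching the cone on $\cU_n$.
\end{proof}

\begin{lemma}\label{lem:second}
For $n\geq0$, the lifting $\cB_n\to\Psi_n$ of the attaching map is a homotopy equivalence, and $\Gamma_{n+1}\simeq G_{n+1}(X)$ over $X$.
\end{lemma}

\begin{proof}
For $n=0$, the lifting is the identity of $\Omega X$, and $\Gamma_1=\Sigma\Omega X$. Let $n\geq1$ and assume the statement for $n-1$. By Lemma~\ref{lem:first}, $\Gamma'_n\simeq\Gamma_n\simeq G_n(X)$ over $X$. In particular $\Psi_n\simeq F_n(X)$ is simply connected, as is $\cB_n$. It suffices to prove that $\cB_n\to\Psi_n$ is a homology isomorphism, for then $\Gamma_{n+1}$ is the result of Ganea's step applied to $\Gamma'_n\to X$.

By Lemma~\ref{lem:first} and \eqref{eq:cone},
$$H_*(\Psi_n,\Psi_{n-1})\cong H_*(\Fib(\Gamma_n),\Psi_{n-1})\cong B_{n-1}\otimes H.$$
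By induction, the connecting homomorphism $B_{n-1}\otimes H\to\widetilde H_*(\Psi_{n-1})$ restricts to an isomorphism on $B_{n-1}\otimes1$. Therefore the composite
\begin{equation}\label{eq:iso}
\widetilde H_*(\Psi_n)\to B_{n-1}\otimes H\to(B_{n-1}\otimes H)/(B_{n-1}\otimes1)=B_{n-1}\otimes\bar H
\end{equation}
is an isomorphism.

Consider the homomorphism
$$\rho\colon K_{n-1}=H_*(\Phi_n,\Phi_{n-1})\to H_*(\Psi_n,\Psi_{n-1})=B_{n-1}\otimes H.$$
It is the identity on $B_{n-1}\otimes H$. It kills $U_{n-1}\otimes H=H_*(\Psi_{n-1},\Phi_{n-1})$. It also kills $d(U_n\otimes H)$, which is the image of the connecting homomorphism defined on $H_*(\Psi_n,\Phi_n)$.

An element of $V_{n-1}\otimes H$ of length $k$ is congruent, modulo $d(U_n\otimes H)$, to an element of smaller length. Moreover, $B_{n-1}$ is concentrated in length $n$. By induction on the length, $\rho$ vanishes in lengths less than $n$. In length $n$, it is the projection onto $B_{n-1}\otimes H$ along $(U_{n-1}\oplus V_{n-1})\otimes H$.

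Let $b=\kappa_n\otimes x_1\otimes\dots\otimes x_{n+1}\in B_n$. Its image in $H_*(\Psi_n,\Psi_{n-1})$ is $\pm\rho\, d(b\otimes1)$. We compute it with Proposition~\ref{prop:d}.
\begin{itemize}
\item For $0<i<n$, the terms of $d_i(b\otimes1)$ cancel in pairs, by exchange of the labels $i$ and $i+1$.
\item The terms of $d_n(b\otimes1)$ have length $n$ and lie in $C_{n-1}\otimes1$. So $\rho$ sends them to $B_{n-1}\otimes1$.
\item The terms of $d_0(b\otimes1)$ have length less than $n$, except those with $\tau(n)=1$. These add up to $(-1)^{n-1}(\kappa_{n-1}\otimes x_1\otimes\dots\otimes x_n)\otimes x_{n+1}$.
\end{itemize}
Thus the composite of $B_n\to\widetilde H_*(\Psi_n)$ with \eqref{eq:iso} is, up to sign, the identity of $\bar H^{\otimes(n+1)}$. Hence $B_n\to\widetilde H_*(\Psi_n)$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
The two lemmas give an equivalence $G_n(X)\vee\cU_n\to R_n$, compatible on $G_n(X)$ with the maps to $X$. The map $\cU_n\to R_n\to X$ extends over $\cC\cU_n$, so it is null-homotopic. Finally, $\cU_n$ contains $c(n,k)$ copies of $\Sigma^n(\Omega X)^{\wedge k}$.
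\end{proof}

\section{First part of Theorem~\ref{thm:stover}: spherical category}

From now on, wedges of spheres involve only spheres of positive dimension. A \emph{spherical decomposition of length $n$} is a sequence $*=Z_0\subset Z_1\subset\dots\subset Z_n$ in which $Z_1$ is a wedge of spheres and $Z_{j+1}=Z_j\cup\cC W_j$, for $j\geq1$, with $W_j$ a wedge of spheres. Thus $\scat X\leq n$ if $X$ is a homotopy retract of such a space $Z_n$.

Stover's space $TX$ is the wedge of one sphere $S^m_f$ for each map $f\colon S^m\to X$, $m\geq1$, with one disk attached to $S^m_f$ for each extension of $f$ to $D^{m+1}$. It has the homotopy type of a wedge of spheres, and $T$ is a cotriple \cite{Stover}. The counit $\eta_X$ is given by $f$ on $S^m_f$, so it is onto on homotopy groups.

In the tower of \cite[Definition 9]{KSTV}, $G_1^T(X)\to X$ is the fibration associated to $\eta_X$. If $F_j^T$ is the fiber of $G_j^T(X)\to X$, the next fibration is associated to $G^T_j(X)\cup\cC(TF^T_j)\to X$.

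\begin{lemma}\label{lem:lift}
Let $E_1\to\dots\to E_n$ be maps over a path-connected space $X$. Suppose that, in positive degrees, $\pi_*(E_1)\to\pi_*(X)$ is onto and the kernel of $\pi_*(E_j)\to\pi_*(X)$ maps to zero in $\pi_*(E_{j+1})$ for $j<n$. If $\scat X\leq n$, then $E_n\to X$ has a homotopy section.
\end{lemma}

\begin{proof}
It is enough to lift any map $f\colon Z_n\to X$, where $Z_n$ has a spherical decomposition of length $n$. The restriction to $Z_1$ lifts to $E_1$.

Suppose that $Z_j\to E_j$ lifts $f|_{Z_j}$ up to homotopy. The composite $W_j\to E_j$ is null-homotopic in $X$, hence in $E_{j+1}$. So we get an extension $g\colon Z_{j+1}\to E_{j+1}$. Its projection to $X$ differs from $f|_{Z_{j+1}}$ by the action of an element of $[\Sigma W_j,X]$. We lift this element to $[\Sigma W_j,E_{j+1}]$ and use it to correct $g$.
\end{proof}

The tower $G^T_j(X)$ satisfies these hypotheses by construction. Since $G_n^T(X)$ has, up to homotopy, a spherical decomposition of length $n$, we obtain
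\begin{equation}\label{eq:GT}
\scat X\leq n\iff G_n^T(X)\to X\text{ has a section.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:stover}\,{\rm(a)}]
By Lemma~\ref{lem:cone}, $R_n=\|\Lambda^T_\bullet X\|_{n-1}$ has, up to homotopy, a spherical decomposition of length $n$. So $\scat X\leq\ell_T(X)$.

For the equality, we check the hypotheses of Lemma~\ref{lem:lift} for $R_1\to R_2$. Let $a\colon S^m\to TX=R_1$ be such that $\eta_Xa$ is null-homotopic, and let $b\colon S^m\to T^2X$ be the inclusion of $S^m_a$. Then $d_0b=a$, while $d_1b$ is the inclusion of $S^m_{\eta_Xa}$, which bounds a disk in $TX$. Since $d_0$ and $d_1$ become homotopic in $R_2$, the map $a$ is null-homotopic in $R_2$.
\end{proof}

\section{The diagonal of a truncated realization}

We denote by $\bar\Delta\colon Z\to Z\wedge Z$ the reduced diagonal. It is null-homotopic when $Z$ has the homotopy type of a suspension. For a facial space $X_\bullet$, set
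$$\Theta_n=(R_n\wedge R_n)\Big/\bigcup_{i+j\leq n}R_i\wedge R_j,$$
and let $\pi\colon R_n\wedge R_n\to\Theta_n$ be the projection. The following property distinguishes realizations from arbitrary spherical decompositions.

\begin{proposition}\label{prop:diag}
If $X_{n-1}$ has the homotopy type of a suspension, then $\pi\bar\Delta\colon R_n\to\Theta_n$ is null-homotopic.
\end{proposition}

\begin{proof}
We use the Alexander--Whitney approximation of the diagonal. View $t\in\Delta^j$ as a subdivision of $[0,1]$ into consecutive intervals of lengths $t_0,\dots,t_j$. Let $a(t)_i$, resp.\ $b(t)_i$, be twice the length of the part of the $i$th interval lying in $[0,\frac12]$, resp.\ in $[\frac12,1]$. The maps $a,b\colon\Delta^j\to\Delta^j$ commute with the face inclusions, and so do the linear homotopies joining them to the identity. Hence $\bar\Delta$ is homotopic to
$$\delta\colon[x,t]\mapsto[x,a(t)]\wedge[x,b(t)].$$

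Let $\nu(t)$ be the number of nonzero coordinates of $t$. At most one interval contains $\frac12$ in its interior, so $\nu(a(t))+\nu(b(t))\leq\nu(t)+1$. It follows that $\pi([x,a(t)]\wedge[y,b(t)])$ is the base point whenever $\nu(t)\leq n-1$. Therefore $\pi\delta$ factors as
$$R_n\to R_n/R_{n-1}=X_{n-1}\wedge S\xrightarrow{\ \bar\Delta\wedge\id\ }X_{n-1}\wedge X_{n-1}\wedge S\to\Theta_n,$$
where $S=\Delta^{n-1}/\partial\Delta^{n-1}$ and the last map is $x\wedge y\wedge t\mapsto\pi([x,a(t)]\wedge[y,b(t)])$. The middle map is null-homotopic.
\end{proof}

\section{Second part of Theorem~\ref{thm:stover}: the complexes $Y$}

Fix $k\geq2$ and a prime $p>2k$, and put $q=2p-2$. Cohomology has coefficients in $\F_p$.

We need the following classical facts \cite{Toda}. The stable stem $\pi^s_{q-1}$ contains an element $\alpha_1$ of order $p$, detected by the Steenrod operation $\cP^1$ in its mapping cone. For $1\leq j<p$, the finite group $\pi^s_{jq-2}$ has no $p$-torsion.

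\subsection{Construction}

\begin{lemma}\label{lem:alpha}
Let $M$ be a finite complex whose cells, other than the base point, have dimensions $a+iq$, $0\leq i\leq r$, with a single cell of top dimension. Assume $r+1<p$ and $a>(r+1)q$. Then there is a map $z\colon S^{a+(r+1)q-1}\to M$ such that $\cP^1$ is nonzero on $H^{a+rq}$ of its mapping cone.
\end{lemma}

\begin{proof}
We are in the stable range. Let $M'$ be the complement of the open top cell. The obstruction to lifting $\alpha_1$ along $M\to S^{a+rq}$ is an element of $\pi^s_{a+(r+1)q-2}(M')$ killed by $p$. This group has a finite filtration by subquotients of sums of groups $\pi^s_{jq-2}$, $2\leq j\leq r+1$. So it has no $p$-torsion and the obstruction vanishes. Any lifting of $\alpha_1$ is a suitable $z$.
\end{proof}

Choose $a>kq$. Repeated use of Lemma~\ref{lem:alpha} gives a complex
$$J'=S^a\cup e^{a+q}\cup\dots\cup e^{a+(k-1)q}$$
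in which $\cP^1$ links each cell to the next. Put $J=\Sigma J'$ and $m=a+1$. Let $x_0$ generate $H^m(J)$ and set $x_i=(\cP^1)^ix_0$. Then $x_{k-1}\neq0$, and $x_i=0$ for $i\geq k$. Let
$$e=2m+(2k-2)q=\dim(J\wedge J).$$

We apply Lemma~\ref{lem:alpha} once more, to $M=\Sigma J'\wedge J'$ with $r=2k-2$, and get a map $z\colon S^{e+q-2}\to M$. Let $w\colon M\to J\vee J$ be the generalized Whitehead product of the two inclusions. We define
$$Y=(J\vee J)\cup_{wz}D^{e+q-1}.$$
This complex is simply connected. Its skeleta form a spherical decomposition of length $k+1$.

The mapping cone of $w$ is homotopy equivalent to $J\times J$, relative to $J\vee J$, see \cite{Ark}. So $z$ induces a map $(f_1,f_2)\colon Y\to J\times J$ extending the inclusion of the wedge. Collapsing $J\vee J$, we get a homotopy commutative square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
Y\ar[r]^-{\bar\Delta}\ar[d]&Y\wedge Y\ar[d]^{f_1\wedge f_2}\\
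S^{e+q-1}\ar[r]^-{\zeta}&J\wedge J.}}
\end{equation}
Here the left-hand map is the pinch onto the top cell, and $\zeta$ is $\Sigma z$ followed by a homotopy equivalence $\Sigma M\simeq J\wedge J$. We set $u_i=f_1^*x_i$ and $v_i=f_2^*x_i$. These classes vanish for $i\geq k$.

\begin{proposition}\label{prop:obs}
Let $h\colon Y\wedge Y\to E$ be a map such that $h\bar\Delta$ is null-homotopic. If $\omega\in H^e(E)$ satisfies $h^*\omega=\pm u_{k-1}\times v_{k-1}$, then $\cP^1\omega\neq0$.
\end{proposition}

\begin{proof}
Let $N$ and $N'$ be the mapping cones of $\bar\Delta\colon Y\to Y\wedge Y$ and of $\zeta$. The square \eqref{eq:square} gives a map $\phi\colon N\to N'$, and $h$ extends to $\bar h\colon N\to E$. Let $\theta\in H^e(N')$ be the class restricting to $x_{k-1}\times x_{k-1}$. By the choice of $z$, we have $\cP^1\theta\neq0$.

Since $Y$ has no cell of dimension $e-1$, the restriction $H^e(N)\to H^e(Y\wedge Y)$ is injective. Hence $\bar h^*\omega=\pm\phi^*\theta$.

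The cells of $Y\wedge Y$ have dimension at most $e$ or at least $m+e+q-1$. So $H^{e+q-1}(Y\wedge Y)=0$, and $H^{e+q-1}(Y)\to H^{e+q}(N)$ is injective. The pinch map is an isomorphism on $H^{e+q-1}$, so $\phi^*$ is injective on $H^{e+q}(N')$. Thus $\bar h^*\cP^1\omega=\pm\phi^*\cP^1\theta\neq0$.
\end{proof}

\subsection{Lower bounds}
Let $*=Z_0\subset\dots\subset Z_n$ be cofibrations such that each $Z_{i+1}/Z_i$ has the homotopy type of a wedge of spheres, and let $u\in\widetilde H^*(Z_n)$. There are classes $\tilde u_i\in H^*(Z_n,Z_i)$, $0\leq i\leq n$, such that
\begin{equation}\label{eq:lift}
\tilde u_0=u,\qquad\tilde u_{i+1}\text{ restricts to }\cP^1\tilde u_i\in H^*(Z_n,Z_i).
\end{equation}
Indeed, $\cP^1$ vanishes on $H^*(Z_{i+1},Z_i)$, so $\cP^1\tilde u_i$ lifts to $H^*(Z_n,Z_{i+1})$. Note that $\tilde u_n=0$.

Suppose that $g\colon Y\to Z_n$ has a homotopy retraction $\lambda$. We apply \eqref{eq:lift} to $\lambda^*u_0$ and $\lambda^*v_0$. The resulting classes $\tilde u_i$ and $\tilde v_i$ pull back along $g$ to $u_i$ and $v_i$.

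\begin{proposition}\label{prop:scat}
We have $\scat Y=k+1$.
\end{proposition}

\begin{proof}
Suppose that $g\colon Y\to Z_k$ has a homotopy retraction, where $Z_k$ has a spherical decomposition of length $k$. Let $W=Z_k/Z_{k-1}$, let $h\colon Y\wedge Y\to W\wedge W$ be induced by $g$, and let $\omega=\tilde u_{k-1}\times\tilde v_{k-1}$.

Since $W$ is a wedge of spheres, $h\bar\Delta$ is null-homotopic and $\cP^1\omega=0$. This contradicts Proposition~\ref{prop:obs}. The upper bound is given by the skeleta of $Y$.
\end{proof}

\begin{proposition}\label{prop:ell}
Let $X_\bullet$ be any facial space whose terms have the homotopy type of wedges of spheres. Then $Y$ is not a homotopy retract of $\|X_\bullet\|_{2k-2}$.
\end{proposition}

\begin{proof}
Put $n=2k-1$, and suppose that $g\colon Y\to R_n$ has a homotopy retraction. We use the classes $\tilde u_i,\tilde v_i\in H^*(R_n,R_i)$ defined above.

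If $i+j\geq n-1$ and $i'+j'\leq n$, then $i'\leq i$ or $j'\leq j$. So, for $i+j\geq n-1$, the projection $R_n\wedge R_n\to(R_n/R_i)\wedge(R_n/R_j)$ factors through $\Theta_n$, and we may regard $\tilde u_i\times\tilde v_j$ as an element of $\widetilde H^*(\Theta_n)$. For $i+j=n-1$, the Cartan formula and \eqref{eq:lift} give
$$\cP^1(\tilde u_i\times\tilde v_j)=\tilde u_{i+1}\times\tilde v_j+\tilde u_i\times\tilde v_{j+1}\quad\text{in }\widetilde H^*(\Theta_n).$$
Consider the class
$$\omega=\sum_{i=0}^{n-1}(-1)^i\,\tilde u_i\times\tilde v_{n-1-i}\in H^e(\Theta_n).$$
The sum computing $\cP^1\omega$ telescopes:
$$\cP^1\omega=\tilde u_0\times\tilde v_n+(-1)^{n-1}\tilde u_n\times\tilde v_0=0.$$

Let $h=\pi\circ(g\wedge g)\colon Y\wedge Y\to\Theta_n$. By Proposition~\ref{prop:diag}, $h\bar\Delta=\pi\bar\Delta g$ is null-homotopic. Since $u_i=v_i=0$ for $i\geq k$, we have
$$h^*\omega=\sum_{i=0}^{2k-2}(-1)^i\,u_i\times v_{2k-2-i}=(-1)^{k-1}u_{k-1}\times v_{k-1}.$$
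This contradicts Proposition~\ref{prop:obs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stover}\,{\rm(b)}]
Take $k=n-1$. Proposition~\ref{prop:scat} gives $\scat Y=n$. By Proposition~\ref{prop:ell}, the map $\|\Lambda^T_\bullet Y\|_{2n-4}\to Y$ has no homotopy section, so $\ell_T(Y)\geq2n-2$. By \eqref{eq:GT}, the map $G^T_n(Y)\to Y$ has a section. It therefore cannot factor up to homotopy through $\|\Lambda^T_\bullet Y\|_{2n-4}$.
\end{proof}

\section{Open questions}

For Stover's cotriple, Theorem~\ref{thm:stover} shows that $\ell_T-\scat$ is unbounded. We do not know whether $\ell_T$ is bounded by some function of $\scat$, nor even whether it is finite on all spaces of spherical category $3$.

For the cotriples $T=\Sigma^r\Omega^r$ with $r\geq2$, the units contract $\Omega^r\Lambda^T_\bullet X$, whereas Theorem~\ref{thm:conj} needs a contraction after a single looping. The existence of maps $G^T_n(X)\to\|\Lambda^T_\bullet X\|_{n-1}$ over $X$ for all $n$ remains open in this case.

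Finally, the proof of Theorem~\ref{thm:split} uses the connectedness of $\Omega X$. Is $G_n(X)$ a wedge summand of $\|\Lambda_\bullet X\|_{n-1}$ for every path-connected space $X$?

\end{document}
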